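\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage,booktabs,amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\pR}{\mathsf R}
\newcommand{\pS}{\mathsf S}
\newcommand{\pT}{\mathsf T}
\newcommand{\pP}{\mathsf P}
\newenvironment{proofOf}[1]{\medskip\noindent\textbf{Proof of #1. }}{\hfill$\blacksquare$\medskip}

\title{Network Reciprocity under Noisy Imitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the standard stochastic model of the spatial prisoner's dilemma, in which players on the square lattice copy their neighbors according to the Fermi rule. Simulations have long shown that cooperators survive in this model. First-order weak-selection theory predicts that they never do. The paper proves that they survive, and determines the phase boundary at high noise. In the usual normalization, the critical temptation at noise $K$ is $1+(1+o(1))\kappa/(2\pi K\log^2K)$, where $\kappa>0$ is defined by the non-collision probabilities of three random walks. Below this threshold there is a stationary state containing both types, and its share of cooperators is identified to leading order. Above it, every player eventually defects. Survival is due to a second-order force that favors whichever type is locally rare.
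\end{abstract}

\section{Introduction}

Costly cooperation disappears from a well-mixed population of imitators. Since \citet{nowakmay}, one of the main explanations offered for its persistence has been \emph{network reciprocity}: when interaction is local, cooperators cluster and receive much of the benefit that they create. Is clustering enough when players revise one at a time and make mistakes? If so, how large a cost can it support?

The benchmark for these questions places players on the square lattice. A revising player compares her income with that of a random neighbor, and copies him with a probability given by the Fermi (logistic) function \citep{szabotoke}. \citet{svs} mapped the phase diagram of this model by simulation. They found that cooperators and defectors coexist when the temptation to defect lies between $1$ and a critical value. That value depends on the noise $K$ and tends to $1$ as $K\to\infty$. To my knowledge, survival under this rule has not been proved for any prisoner's dilemma at any finite noise level.

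The available theory points the other way. A cooperator helps the same neighbors who compete to replace her, and under pairwise comparison the gain from clustering cancels this loss exactly, to first order in $1/K$. Only the cost remains.

This paper proves that the coexistence phase exists and finds its boundary as $K\to\infty$ (Theorem~\ref{thm:main}). The result covers every prisoner's dilemma, including strict ones.

A first group of results identifies the force that survives the cancellation. A local change of variables removes the first-order term. What is left is a cubic function of nearby strategies, whose average is governed by one constant $\kappa$. Cooperators gain when rare if $\kappa>0$. No closed form for $\kappa$ is available, and its sign is obtained from a rearrangement inequality for three random walks together with fifteen linear relations.

A second group of results turns this local force into long-run behavior. Above the threshold, a corrected frequency of cooperators decreases until no disagreement is left. Below it, local frequencies follow a reaction--diffusion equation with a stable interior equilibrium, and a percolation argument shows that they stay near it at all later times.

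\paragraph{Related literature.}
\citet{huberman} showed that the simulations of \citet{nowakmay} are sensitive to asynchronous updating. The Fermi rule was brought to the problem by \citet{szabotoke}, in a variant where players also play against themselves. The model studied here is that of \citet{svs}. The numerical and approximate literature is surveyed by \citet{szabofath}, and the current state of the mathematical theory by \citet{wang}.

The cancellation between clustering and local competition goes back to \citet{wilson} and \citet{taylor}. \citet{ohtsukinowak} derive it for pairwise comparison in the pair approximation, and \citet{takiguchi} find extinction again in a finer approximation. Rigorous first-order results for the closely related birth--death rule are also negative \citep{durrett14,allen}. Positive results concern other rules. These include death--birth updating, where the benefit does not cancel \citep{ohtsuki,cdp,chen}, and rules that select the most successful strategy or neighbor \citep{eshel,foxall}.

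The closest work in method is the theory of voter model perturbations, developed by \citet{cdp} in dimensions three and higher, and by \citet{cmp} and \citet{coxperkins} in the plane. The planar papers obtain coexistence for other models from a first-order drift involving three walks. I use the non-collision asymptotics of \citet{cmp}, which were rederived by \citet{ltz}. Here the relevant drift is quadratic in the size $\eps$ of the perturbation, so the process must be followed for a time longer than $\eps^{-2}$, rather than about $\eps^{-1}$.

Several standard devices are borrowed. The change of variables is a perturbed test function in the sense of \citet{psv}. Switching off collisions after an intermediate time follows \citet{bergkesten} and \citet{cmp}. The passage from a differential equation to survival by a block construction is due to \citet{bramsondurrett} and \citet{durrettneuhauser}, and the contour count follows \citet{durrett84}.

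\medskip
Section~\ref{sec:game} defines the game and states the threshold. Section~\ref{sec:second} derives the second-order drift. Section~\ref{sec:long} draws the long-run consequences, and Section~\ref{sec:disc} discusses scope. Appendix~\ref{app:proofs} contains the proofs concerning the dynamics, and Appendix~\ref{app:sign} proves that $\kappa>0$.

\section{The Lattice Game}\label{sec:game}

\subsection{Players, payoffs, revisions}

Each site $x\in\Z^2$ holds a player who cooperates ($\sigma_x=1$) or defects ($\sigma_x=-1$). Write $y\sim x$ for the four nearest neighbors, and $|\cdot|$ for the $\ell^1$ norm. Let
\[
(Mg)_x=\tfrac14\sum_{y\sim x}g_y,\qquad \Delta=M-I,\qquad m=M\sigma,\qquad q_x=1-\sigma_xm_x .
\]
Thus $q_x/2$ is the share of neighbors who disagree with $x$.

\paragraph{Payoffs.} A cooperator earns $\pR$ against a cooperator and $\pS$ against a defector. A defector earns $\pT$ and $\pP$, respectively. The game is a \emph{prisoner's dilemma} if $\pT>\pR>\pP\ge\pS$. Define the benefit, the cost and an interaction term by
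\[
b=\tfrac12(\pR+\pT-\pS-\pP),\qquad c=\tfrac12(\pT+\pP-\pR-\pS),\qquad c'=\tfrac12(\pR+\pP-\pS-\pT).
\]
In a prisoner's dilemma, $b>c>0$ and $|c'|\le c$. The income of $x$ from her four games is, up to a constant,
\[
U_x=2\,(b\,m_x-c\,\sigma_x+c'\sigma_xm_x).
\]

\paragraph{Revisions.} At rate $2$, player $x$ picks a uniform neighbor $y$ and adopts his strategy with probability $1/(1+e^{(U_x-U_y)/K})$. Put $(\eps,\delta,\delta')=(b,c,c')/K$. The rate at which $\sigma_x$ changes is then
\begin{equation}\label{eq:rates}
\begin{gathered}
r_x(\sigma)=\tfrac14\sum_{y\sim x}\1\{\sigma_y\ne\sigma_x\}\,(1+\tanh\theta_{xy})\le q_x,\\
\theta_{xy}=\eps(m_y-m_x)-\delta(\sigma_y-\sigma_x)+\delta'(\sigma_ym_y-\sigma_xm_x).
\end{gathered}
\end{equation}
These rates define a Feller process $\sigma(t)$, whose generator is denoted by $\cL$ \citep{liggett}. Setting $\theta=0$ gives the voter model, with generator $\cL_0$.

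\subsection{The threshold}

\begin{definition}[Coexistence]
A \emph{coexistence law} is a translation-invariant stationary distribution under which there are almost surely infinitely many cooperators and infinitely many defectors.
\end{definition}

Start independent rate-one simple random walks from the points of a finite set $A\subset\Z^2$. Let $h_t(A)$ be the probability that no two of them have met by time $t$. For two adjacent points, it is classical that $h_t(A)\sim\pi/\log t$. For three distinct points, \citet[Proposition 1.3]{cmp} prove that the limit
\begin{equation}\label{eq:cmp}
h(A)=\lim_{t\to\infty}(\log t)^3\,h_t(A)
\end{equation}
exists and lies in $(0,\infty)$. With $e_1,e_2$ the unit vectors, define
\[
\kappa=\tfrac12\,h(\{0,e_1,e_2\})+\tfrac14\,h(\{0,e_1,-e_1\})-\tfrac38\,h(\{e_1,e_2,-e_1\}).
\]

\begin{proposition}[Rare types are favored]\label{prop:sign}
$\kappa>0$.
\end{proposition}

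The long-run outcome is decided by the \emph{scaled cost}
\[
\gamma=\frac{4\pi}{\kappa}\cdot\frac cb\cdot\frac Kb\,\log^2\frac Kb .
\]

\begin{theorem}[Phase boundary at high noise]\label{thm:main}
For every $\eta\in(0,\frac12)$ there is $\eps_0>0$ such that the following holds for every prisoner's dilemma and every $K>b/\eps_0$. Call a start \emph{random} if players initially cooperate independently, with a common probability in $[\eta,1-\eta]$.
\begin{enumerate}
\item[(i)] If $\gamma\le1-\eta$, there is a coexistence law whose frequency of cooperators is within $\eta$ of $(1-\gamma)/2$. From a random start, $\Pb(\sigma_0(t)=1)$ is within $\eta$ of $(1-\gamma)/2$ for all large $t$.
\item[(ii)] If $\gamma\ge1+\eta$, there is no coexistence law. From a random start, almost surely every player eventually defects forever.
\end{enumerate}
\end{theorem}

The donation game ($c'=0$) is a strict dilemma, so cooperators can survive even when defection is strictly dominant. In the normalization used for simulations, $b=(\pT+1)/2$ and $c=(\pT-1)/2$. Substituting these values gives the following.

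\begin{corollary}[Critical temptation]
Let $\pR=1$, $\pP=\pS=0$ and $1<\pT\le2$. Fix $\eta\in(0,1)$. For all large $K$, a coexistence law exists if $\pT-1\le(1-\eta)\kappa/(2\pi K\log^2K)$, and none exists if $\pT-1\ge(1+\eta)\kappa/(2\pi K\log^2K)$.
\end{corollary}

\paragraph{Conventions.} Below, $\eps$ is small, $o(\cdot)$ refers to $\eps\to0$, and $C$ denotes absolute constants. For a function $g$ of the configuration, $g(t)$ means $g(\sigma(t))$. Let $Q_t=e^{t\Delta}$, with kernel $p_t$. The analysis uses a short time scale $\tau$ and a long one $N$:
\[
\lambda=\log\eps^{-2},\qquad \tau=\eps^{-2}\lambda^{-4},\qquad N=\frac{\lambda^3}{2\kappa\eps^2},\qquad\text{so that}\qquad\frac\gamma N=\frac{2\pi\delta}{\lambda}.
\]
The local average of strategies is $v=Q_\tau\sigma$.

\section{Second-Order Selection}\label{sec:second}

\subsection{Removing the first-order term}

Replace each strategy by the corrected variable
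\[
\xi_x=\sigma_x-\eps q_x,\qquad\text{and let}\qquad F_x=\cL\xi_x-(\Delta\xi)_x .
\]
Let $\chi_x$ be the indicator that $\sigma$ is not constant within distance $2$ of $x$. Every local function has a unique expansion $g=\sum_A\hat g(A)\sigma_A$, where $\sigma_A=\prod_{x\in A}\sigma_x$. Call $g$ \emph{cubic} if only sets of size $1$ and $3$ occur and $\sum_A\hat g(A)=0$. Put $\langle g\rangle=\sum_{|A|=3}\hat g(A)h(A)$.

\begin{lemma}[Exact cancellation]\label{lem:corr}
There are cubic functions $G_x,G'_x$, translates of fixed local functions and bounded in absolute value by $C\chi_x$, with the following properties.
\begin{enumerate}
\item[(i)] $F_x=\eps^2G_x-2\delta q_x+\delta'G'_x+O(\eps^3+\eps\delta)\,\chi_x$.
\item[(ii)] $\langle G_x\rangle=2\kappa$.
\item[(iii)] There is an absolute constant $C_0$ such that, if $\delta\ge C_0\eps^2$, then $\E F_0\le-\frac\delta4\,\E q_0$ under every translation-invariant law.
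\end{enumerate}
\end{lemma}

Part (iii) disposes of large costs. The rest of this section assumes $\delta\le C_0\eps^2$, so that $|F_x|\le C\eps^2\chi_x$.

\subsection{Averaging the drift}

The voter model is dual to annihilating random walks. Let $A_t$ be the set of particles at time $t$ when rate-one walks start from $A$ and two walks vanish on meeting. Let $\cA$ be the generator of this process, and put $\xi_A=\prod_{x\in A}\xi_x$.

\begin{lemma}[Approximate duality]\label{lem:dual}
For $|A|\le3$, we have $|\xi_A-\sigma_A|\le C\eps\sum_{x\in A}\chi_x$ and
\[
|\cL\xi_A-\cA\xi_A|\le C\big(\eps^2+\eps\,\1\{\text{two points of $A$ are within distance }2\}\big)\sum_{x\in A}\chi_x .
\]
\end{lemma}

Planar walks spend only a logarithmic amount of time near each other. The duality therefore remains accurate up to time $\tau$, which is much longer than $1/\eps$.

Write $[y_1,\dots,y_n]$ for the set of points listed an odd number of times. Let $X_1,X_2,X_3$ be independent with law $p_\tau$.

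\begin{lemma}[Local equilibrium]\label{lem:loc}
Fix $A$ with $n=|A|\in\{1,2,3\}$. Uniformly over functions $\varphi$ on sets of at most three points with $|\varphi(B)|\le1+\sum_{y\in B}|y|/\sqrt\tau$,
\[
\E\varphi(A_\tau)=h_\tau(A)\,\E\varphi([X_1,\dots,X_n])+(1-h_\tau(A))\,\E\varphi([X_1,\dots,X_{n-2}])+\text{error}.
\]
The error is $o(\lambda^{-3})$ for $n=1,3$ and $o(\lambda^{-1})$ for $n=2$. For $n=1$, $h_\tau(A)=1$ and the second term is absent.
\end{lemma}

For later use, the drift must be controlled in a box whatever happens outside it. Let $a=\lfloor\sqrt N\rfloor$, fix an integer $\ell\ge4$, and let $\Lambda=[-2\ell a,2\ell a]^2\cap\Z^2$. The \emph{core} of $\Lambda$ is its part in $[-(\ell+1)a,(\ell+1)a]^2$.

\begin{definition}[Local version]
A \emph{local version} is a possibly time-inhomogeneous Markov chain on $\{\pm1\}^\Lambda$ that flips one site at a time. Its flip rates are at most $2$, and equal $r_x$ at all sites more than distance $2$ from the complement of $\Lambda$. Sites outside $\Lambda$ are assigned the value $1$.
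\end{definition}

\begin{proposition}[Effective selection]\label{prop:drift}
Let $f(u)=-(1-u^2)(u+\gamma)$.
\begin{enumerate}
\item[(i)] Uniformly over local versions, initial configurations and sites $x$ of the core,
\[
\E F_x(\tau)=\frac{f(v_x(0))+o(1+\gamma)}{N},\qquad \E q_x(\tau)\le\frac C\lambda .
\]
\item[(ii)] Start the process on $\Z^2$ from any translation-invariant law, and let $\Theta(t)=\E[1-v_0(t)^2]$. Then $\E q_0(t)\le C\Theta(t)$ and, uniformly in the law and in $t$,
\[
\int_0^t\Big|\E F_0(s+\tau)-\frac{\E f(v_0(s))}N\Big|\,ds\le\frac{o(1+\gamma)}N\int_0^{t+\tau}\Theta(s)\,ds .
\]
\end{enumerate}
\end{proposition}

\paragraph{Heuristic.} The function $f$ is the sum of two forces. The cost contributes $-\gamma(1-u^2)$, which always favors defectors. The benefit contributes $-u(1-u^2)$, which favors the minority. They balance at $u=-\gamma$, and this point is interior exactly when $\gamma<1$.

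\subsection{The sign of the second-order force}

The constant $\kappa$ compares a site and two random neighbors with three random neighbors. Its negative term comes from the most spread-out of the three triangles involved, so we need to bound $h$ on wide triangles by its values on narrow ones.

Given a triple $s$ of points, list its horizontal coordinates in increasing order. Let $s^+$ be the triple obtained by pairing them with the vertical coordinates in increasing order. Let $s^-$ be obtained by pairing them with the vertical coordinates in decreasing order. Set $h_t=h=0$ on triples with a repeated point.

\begin{lemma}[Rearrangement]\label{lem:rearr}
For every triple $s$ and every $t\ge0$, $h_t(s)\le h_t(s^+)+h_t(s^-)$. The same inequality holds for $h$.
\end{lemma}

Appendix~\ref{app:sign} uses the mean-value property of $h$ to rewrite $\kappa$ as a combination of its values on $32$ triangles. Six coefficients are negative, and Lemma~\ref{lem:rearr} absorbs all six.

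\section{Long-Run Outcomes}\label{sec:long}

\subsection{Extinction above the threshold}

\begin{proposition}[Disagreement is transient]\label{prop:ext}
Let $\gamma\ge1+\eta$, and let $\eps$ be small depending only on $\eta$. From any translation-invariant initial law,
\[
\int_0^\infty\E q_0(t)\,dt<\infty\qquad\text{and}\qquad\limsup_{t\to\infty}\E\sigma_0(t)\le\E\sigma_0(0)+\eta .
\]
\end{proposition}

Since $r_0\le q_0$, each player changes strategy finitely often. Theorem~\ref{thm:main}(ii) then follows from a zero--one law.

\subsection{Survival below the threshold}

Now let $\gamma\le1-\eta$, which implies $\delta\le C_0\eps^2$ for small $\eps$. If Theorem~\ref{thm:main}(i) failed, it would fail along a sequence of games with $\eps\to0$ and $\gamma\to\bar\gamma\in[0,1-\eta]$. We may therefore work along such a sequence.

Consider the blocks $B_i=\big([ia,(i+1)a)\times[0,a)\big)\cap\Z^2$. A block is \emph{live} if the average of $\sigma$ over it has absolute value at most $1-\eta/2$. It is \emph{settled} if that average is within $\eta/2$ of $-\gamma$. Settled blocks are live.

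\begin{proposition}[Local recovery]\label{prop:block}
There are constants $t_0$ and $\ell$, and a quantity $\vartheta=o(1)$, with the following property. Take any local version, any initial configuration in which $B_0$ is live, and any $t_*\in[t_0N,2t_0N]$. Then $B_{-1}$ and $B_1$ are both settled at time $t_*$ with probability at least $1-\vartheta$.
\end{proposition}

Block constructions usually require the success of a block to depend only on nearby random clocks. That is not evident here, because over time $N$ influence might travel much farther than $\sqrt N$. Uniformity over local versions provides a substitute. Say that block $i$ \emph{fails} if $B_i$ is live at time $0$, but $B_{i-1}$ and $B_{i+1}$ are not both settled at time $t_*$.

\begin{lemma}[Failure probabilities multiply]\label{lem:prod}
Start the process on $\Z^2$ from any configuration. If $n$ indices differ pairwise by more than $4\ell$, the probability that all the corresponding blocks fail is at most $\vartheta^n$.
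\end{lemma}

A contour count then shows that settled blocks percolate through time, which gives Theorem~\ref{thm:main}(i).

\section{Discussion}\label{sec:disc}

\paragraph{Summary.} Local interaction sustains costly cooperation under noisy pairwise imitation. At high noise, the largest sustainable ratio $c/b$ is asymptotic to $\kappa\eps/(4\pi\log^2(1/\eps))$, where $\eps=b/K$. This ratio tends to zero, which explains why expansions that fix the game and let $K\to\infty$ find extinction. The second-order force protects rare defectors as well as rare cooperators. As a result, the share of cooperators in Theorem~\ref{thm:main}(i) is at most one half to leading order, however small the cost.

\paragraph{Further work.} The theorem concerns large $K$ and leaves open the window $\gamma=1+o(1)$. Simulations indicate that the critical temptation exceeds $1$ at every positive noise level, and a proof at moderate noise would need different methods. Uniqueness of the coexistence law is not addressed. For other neighborhoods, the sign of the analogue of $\kappa$ would have to be established afresh.

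\appendix
\section*{Appendix}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\section{Proofs}\label{app:proofs}

We use the local central limit theorem and the following standard estimates \citep[Chapter 2]{lawler}. For $t\ge1$, a unit vector $e$, and a rate-one walk $Z$ started at $0$,
\begin{equation}\label{eq:rw}
\begin{gathered}
p_t(y)\le \frac Ct,\qquad p_t(y)\ge\frac1{Ct}\ \text{ if }|y|\le2\sqrt t,\qquad
\sum_y|p_t(y+e)-p_t(y)|\Big(1+\frac{|y|}{\sqrt t}\Big)\le\frac C{\sqrt t},\\
\Pb\Big(\max_{s\le t}|Z_s|\ge\rho\Big)\le Ce^{-\rho^2/(Ct)}\quad\text{if }\rho\le t .
\end{gathered}
\end{equation}

\begin{proofOf}{Lemma \ref{lem:corr}}
Let $\cL_1$ be the spin-flip operator with signed rates $\frac14\sum_{y\sim x}\1\{\sigma_y\neq\sigma_x\}(m_y-m_x)$. Define
\begin{align*}
\Gamma_x&=\cL_1\sigma_x=\tfrac14\sum_{y\sim x}(\sigma_y-\sigma_x)(m_y-m_x),\\
G'_x&=\tfrac14\sum_{y\sim x}(\sigma_y-\sigma_x)(\sigma_ym_y-\sigma_xm_x)=\tfrac14\sum_{y\sim x}(1-\sigma_x\sigma_y)(m_x+m_y).
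\end{align*}
Since $|\delta'|\le\delta<\eps$, we have $\tanh\theta_{xy}=\theta_{xy}+O(\eps^3)$. Hence \eqref{eq:rates} gives
\[
\cL\sigma=\Delta\sigma+\eps\Gamma-2\delta q+\delta'G'+O(\eps^3),\qquad
\cL q=\cL_0q+\eps\cL_1q+O(\delta+\eps^3).
\]
Spin-flip operators obey the product rule on functions of disjoint sets of sites, such as $\sigma_x$ and $m_x$. With products taken sitewise,
\[
\Gamma=M(\sigma m)-m^2-\sigma\,Mm+\sigma m,\qquad \cL_0(\sigma m)=m^2+\sigma\,Mm-2\sigma m .
\]
Their sum is $\Delta(\sigma m)$. Equivalently, $\Gamma-\cL_0q=-\Delta q$. This gives the expansion in (i), with
\[
G=-\cL_1q=m\,\Gamma+\sigma\,M\Gamma .
\]
If $\chi_x=0$, then $F_x,G_x,G'_x$ and $q_x$ all vanish, which gives the factor $\chi_x$. Both $G_x$ and $G'_x$ are odd polynomials of degree at most three that vanish at $\sigma\equiv1$, so they are cubic.

For (ii), the functional $\langle\cdot\rangle$ is linear and translation invariant, so $M$ can be moved from one factor of a product to the other. Therefore
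\[
\langle G\rangle=2\langle m\Gamma\rangle=2\langle m\,M(\sigma m)-m^3-\sigma m\,Mm+\sigma m^2\rangle=2\langle\sigma m^2-m^3\rangle .
\]
Of the $16$ ordered pairs of neighbors of the origin, $8$ are perpendicular and $4$ are opposite. Of the $64$ ordered triples of neighbors, $24$ have distinct entries, and each of these is a rotation of $\{e_1,e_2,-e_1\}$. Hence $\langle G\rangle=2\kappa$.

For (iii), neighbors with different strategies satisfy $|m_x+m_y|\le\frac32$, so $|G'_x|\le\frac32q_x$. Under a translation-invariant law, $\E\chi_0\le C\,\E q_0$. Part (i) then gives $\E F_0\le(-\delta/2+C\eps^2+C\eps\delta)\,\E q_0$, which suffices.
\end{proofOf}

\begin{proofOf}{Lemma \ref{lem:dual}}
The first bound is immediate. For the second, suppose first that $\chi_x=0$ for all $x\in A$. No site within distance $1$ of $A$ can flip, so $\cL\xi_A=0$. Also $\xi_y=\xi_x=\pm1$ whenever $y\sim x\in A$, so $\cA\xi_A=0$. It therefore suffices to prove the bound without the factor $\sum\chi_x$.

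If the points of $A$ are at mutual distance at least $3$, the factors of $\xi_A$ depend on disjoint sets of sites, and no single jump causes an annihilation. Hence
\[
\cL\xi_A-\cA\xi_A=\sum_{x\in A}\xi_{A\setminus\{x\}}F_x=O(\eps^2).
\]
In all cases, the identity $\cL_0\sigma_A=\sum_{x\in A}\sigma_{A\setminus\{x\}}(m_x-\sigma_x)=\cA\sigma_A$ gives $\cL\xi_A=\cL_0\sigma_A+O(\eps)=\cA\xi_A+O(\eps)$.
\end{proofOf}

\begin{proofOf}{Lemma \ref{lem:loc}}
Construct $A_t$ from independent walks $Z^1,\dots,Z^n$. Let $\tau'=\tau\lambda^{-8}$. Take the walks that are alive at time $\tau'$, and let $A'$ be the set of sites occupied by an odd number of them at time $\tau$.

We have $A'=A_\tau$ outside the event $D$ that the first collision occurs in $(\tau',\tau]$. This event is empty for $n=1$. For $n=2,3$, we have $\log\tau'\sim\log\tau\sim\lambda$, so the asymptotics of $h_t$ give $\Pb(D)=h_{\tau'}(A)-h_\tau(A)=o(h_\tau(A))$. Split each $Z^i_\tau$ into $Z^i_{\tau'}$ and the later increment. The increment is independent of survival up to $\tau'$. Applying the Cauchy--Schwarz inequality to it gives
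\[
\E|\varphi(A_\tau)-\varphi(A')|\le C\Pb(D)+C\sqrt{\tau'/\tau}+C\sqrt{\Pb(D)\,h_{\tau'}(A)} .
\]
Since $\sqrt{\tau'/\tau}=\lambda^{-4}$, this is within the permitted error.

Given the history up to $\tau'$, the survivors move independently. The gradient estimate in \eqref{eq:rw}, together with $p_\tau=p_{\tau'}*p_{\tau-\tau'}$, gives
\[
\sum_y|p_{\tau-\tau'}(y-z)-p_\tau(y)|\Big(1+\frac{|y|}{\sqrt\tau}\Big)\le C\,\frac{|z|+\sqrt{\tau'}}{\sqrt\tau}\Big(1+\frac{|z|}{\sqrt\tau}\Big).
\]
Replace the final positions of the survivors by the $X_i$, one at a time, and average over their positions $z$ at time $\tau'$. This changes $\E\varphi(A')$ by $O(\lambda^{-4})$. The number of survivors is $n$ with probability $h_{\tau'}(A)$, and $n-2$ otherwise. Replacing $h_{\tau'}(A)$ by $h_\tau(A)$ costs $O(\Pb(D))$.
\end{proofOf}

\begin{proofOf}{Proposition \ref{prop:drift}}
(i) Let $A$ be one of the sets in the expansion of $G_x$, $G'_x$ or $q_x$. Take the walks $A_t$ independent of the process, and differentiate $\E\,\xi_{A_{\tau-s}}(s)$ in $s$. When the walks are far from the boundary of $\Lambda$, Lemma~\ref{lem:dual} bounds the derivative. Two walks are within distance $2$ at time $\tau-s$ with probability at most $C/(1+\tau-s)$. A walk travels distance $a$ by time $\tau$ with probability at most $Ce^{-\lambda^7/C}$, and on that event the integrand is bounded. Integrating over $s$,
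\begin{equation}\label{eq:duh}
|\E\sigma_A(\tau)-\E\sigma_{A_\tau}(0)|\le C\big(\eps\lambda+\eps^2\tau+\tau e^{-\lambda^7/C}\big)=O(\lambda^{-4}).
\end{equation}

Translate $x$ to the origin and apply Lemma~\ref{lem:loc} with $\varphi(B)=\sigma_B(0)$. Writing $u=v_x(0)$, we have $\E\varphi([X_1,\dots,X_n])=u^n$. Thus $\E\sigma_A(\tau)$ equals $u+o(\lambda^{-3})$ for a singleton, and $u-h(A)\lambda^{-3}u(1-u^2)+o(\lambda^{-3})$ for a triple. The coefficients of a cubic function sum to zero. For $g\in\{G,G'\}$ we obtain
\[
\E g_x(\tau)=-\frac{\langle g\rangle}{\lambda^3}\,u(1-u^2)+o(\lambda^{-3}),\qquad
\E q_x(\tau)=\frac\pi\lambda(1-u^2)+o(\lambda^{-1}).
\]
Substitute these in Lemma~\ref{lem:corr}. We have $2\kappa\eps^2\lambda^{-3}=1/N$ and $2\pi\delta/\lambda=\gamma/N$. The term in $\delta'$ is $O(\delta\lambda^{-3})=o(\gamma/N)$, and $\eps^3=o(1/N)$. This proves (i).

(ii) We repeat the argument with errors proportional to $\Theta$. Fix a time $s$ and let $d(z)=\Pb(\sigma_0(s)\ne\sigma_z(s))$. Then $\Theta(s)=2\sum_zp_{2\tau}(z)d(z)$. For $|z|\le\sqrt\tau$, average the inequality $d(z)\le d(y)+d(y+z)$ over $|y|\le\sqrt\tau$. By \eqref{eq:rw}, this gives $d(z)\le C\Theta(s)$. Since $d$ is subadditive,
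\begin{equation}\label{eq:d}
d(z)\le C\,\Theta(s)\,(1+|z|/\sqrt\tau)\qquad\text{for all }z.
\end{equation}
In particular, $\E q_0(s)$ and $\E\chi_0(s)$ are at most $C\Theta(s)$.

Let $\varphi(B)=\E[\sigma_B(s)-\sigma_0(s)]$ for $|B|$ odd, and $\varphi(B)=\E[\sigma_B(s)-1]$ for $|B|$ even. This vanishes when $|B|\le1$. When $|B|\in\{2,3\}$, we have $|\varphi(B)|\le2d(y-z)$ for any two points $y,z$ of $B$. By \eqref{eq:d}, Lemma~\ref{lem:loc} applies to $\varphi$ with its errors multiplied by $C\Theta(s)$. The constants subtracted in the definition of $\varphi$ cancel from the two sides of that lemma.

Next, keep the factors $\chi$ in Lemma~\ref{lem:dual}. There is now no boundary, and the right side of \eqref{eq:duh}, for the interval $[s,s+\tau]$, is replaced by
\[
J(s)=C\eps\big(\Theta(s)+\Theta(s+\tau)\big)+C\int_0^\tau\Big(\eps^2+\frac\eps{1+\tau-s'}\Big)\Theta(s+s')\,ds' .
\]
The computation in (i) now yields
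\[
\Big|\E F_0(s+\tau)-\frac{\E f(v_0(s))}{N}\Big|\le\frac{o(1+\gamma)}N\,\Theta(s)+C\eps^2J(s).
\]
Finally, $\int_0^tJ\le C\lambda^{-4}\int_0^{t+\tau}\Theta$ and $\eps^2\lambda^{-4}=o(1/N)$.
\end{proofOf}

\begin{proofOf}{Proposition \ref{prop:ext}}
By translation invariance, $\frac d{dt}\E\xi_0(t)=\E F_0(t)$. Also $|\xi_0-\sigma_0|\le2\eps$. If $\delta\ge C_0\eps^2$, both claims follow from Lemma~\ref{lem:corr}(iii).

Otherwise, use $f(u)\le-(\gamma-1)(1-u^2)$ and Proposition~\ref{prop:drift}(ii) to get
\[
\E\xi_0(t+\tau)-\E\xi_0(0)\le C\eps^2\tau-\frac{\gamma-1}N\int_0^t\Theta+\frac{o(1+\gamma)}N\Big(\tau+\int_0^t\Theta\Big).
\]
Here $\gamma-1\ge\eta(1+\gamma)/3$, and $(1+\gamma)\tau/N\le C\eps^2\tau=o(1)$. Hence, uniformly in $t$,
\[
\E\sigma_0(t+\tau)+\frac{\gamma-1}{2N}\int_0^t\Theta\le\E\sigma_0(0)+o(1).
\]
Both claims follow, because $\E q_0\le C\Theta$.
\end{proofOf}

\begin{proofOf}{Proposition \ref{prop:block}}
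Let $u(t)\in[-1,1]^{\Z^2}$ solve
\[
\partial_tu=\Delta u+f(u)/N,\qquad u(0)=v(0).
\]

\emph{Step 1: the deterministic equation.} We claim that there is $t_0$, independent of $\ell$, such that for small $\eps$ and every initial configuration with $B_0$ live,
\begin{equation}\label{eq:kpp}
|u_x(t)+\gamma|\le\eta/8\qquad\text{for }x\in B_{-1}\cup B_1,\ t\in[t_0N,2t_0N].
\end{equation}
We use the hair-trigger theorem of \citet{aw}. Let $g\in C^1[0,1]$ vanish at $0$ and $1$, be positive in between, and have $g'(0)>0$. Then every $[0,1]$-valued solution of $\partial_tw=\frac14\nabla^2w+g(w)$ on $\mathbb R^2$ that is not identically zero tends to $1$ locally uniformly.

Consider $\partial_tw=\frac14\nabla^2w-(1-w^2)(w+\bar\gamma)$. Suppose that $w(0)$ has values in $[-1,1]$, and that its average over the unit square has absolute value at most $1-\eta/2$. The reaction term is at most $4(1-|w|)$ in absolute value. Comparison with the heat equation therefore bounds $1+w(1)$ and $1-w(1)$ below, on the unit square, by a positive constant depending only on $\eta$. So $w(1)$ lies between two fixed continuous functions. The lower one takes values in $[-1,-\bar\gamma]$ and is not identically $-1$. The upper one takes values in $[-\bar\gamma,1]$ and is not identically $1$. After an affine change of variable, the hair-trigger theorem applies on each of these intervals. By comparison, $w(t)\to-\bar\gamma$ locally uniformly, and uniformly over such initial data. Choose $t_0\ge1$ with $|w(t)+\bar\gamma|\le\eta/16$ on $[-2,2]^2$ for all $t\ge t_0$.

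Suppose \eqref{eq:kpp} fails along a subsequence. Rescale space by $a$ and time by $N$. Since $\tau/N\to0$, a further subsequence of the initial data converges weak-$*$ to some $w(0)$ as above. Duhamel's formula and \eqref{eq:rw} make the interpolated solutions equicontinuous at positive times. By the local central limit theorem, every limit point is the unique bounded mild solution started from $w(0)$. This contradicts the choice of $t_0$.

\emph{Step 2: an integral equation for the process.} Let $\psi_x=\psi^0(x/(\ell a))$. Here $\psi^0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]^2$ and supported in $[-1,1]^2$. Put $\mathcal Dg=\psi\Delta g-\Delta(\psi g)$. Summation by parts gives, for summable $\phi$ and bounded $g$,
\[
\sum_y\phi_y(\mathcal Dg)_y=\sum_zg_z\Big(\phi_z(\Delta\psi)_z+\tfrac14\sum_{y\sim z}(\psi_y-\psi_z)(\phi_y-\phi_z)\Big).
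\]
With \eqref{eq:rw}, it follows that
\begin{equation}\label{eq:comm}
\|Q_s\mathcal Dg\|_\infty\le C\|g\|_\infty\Big(\frac1{\ell^2N}+\frac1{\ell\sqrt{Ns}}\Big).
\end{equation}
Fix $t\in[\lambda\tau,2t_0N]$. Dynkin's formula for $s\mapsto Q_{\tau+t-s}(\psi\xi(s))$ reads
\begin{equation}\label{eq:mild}
Q_\tau(\psi\xi(t))=Q_{\tau+t}(\psi\xi(0))+\int_0^tQ_{\tau+t-s}\big(\psi F(s)+\mathcal D\xi(s)\big)\,ds+\mathcal M,
\end{equation}
where each $\mathcal M_x$ is the final value of a martingale started at $0$. Since $\tau/N\to0$, we have $Q_\tau(\psi\xi)=\psi v+o(1)$ in the supremum norm. The estimates that follow are uniform in $x$, $t$, the local version and its initial configuration.

A local version restarted at a later time is again a local version. Proposition~\ref{prop:drift}(i) therefore gives $\E r_z(s)\le\E q_z(s)\le C/\lambda$ for $s\ge\tau$ and $z$ in the core. A flip at $z$ at time $s$ moves the martingale by at most $C\sum_{|y-z|\le1}p_{\tau+t-s}(y-x)\psi_y$. Since $\sum_yp_s(y)^2\le C/s$,
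\[
\E\mathcal M_x^2\le\int_0^\tau\frac{C\,ds}{\tau+t-s}+\frac C\lambda\int_\tau^t\frac{ds}{\tau+t-s}\le\frac{C\tau}t+\frac{C\log(t/\tau)}\lambda=O\Big(\frac{\log\lambda}\lambda\Big).
\]

For the drift, let $I_s=\big(Q_{\tau+t-s}(\psi F(s))\big)_x$, so that $|I_s|\le C\eps^2$. The integral of $I_s$ over $[0,\tau]$ is $o(1)$. Let $\mathcal F_s$ be the history up to time $s$. The variables $I_s-\E[I_s\mid\mathcal F_{s-\tau}]$ are orthogonal at times more than $\tau$ apart. Their integral over $[\tau,t]$ thus has second moment at most $C\eps^4\tau t=O(1/\lambda)$. By Proposition~\ref{prop:drift}(i),
\[
\E[I_s\mid\mathcal F_{s-\tau}]=\frac1N\Big(Q_{t-(s-\tau)}\big(\psi f(v(s-\tau))\big)\Big)_x+o(1/N).
\]
Inserting these estimates in \eqref{eq:mild}, we obtain
\[
\psi v(t)=Q_t(\psi v(0))+\frac1N\int_0^tQ_{t-s}\big(\psi f(v(s))\big)\,ds+\int_0^tQ_{\tau+t-s}\mathcal D\xi(s)\,ds+Y(t),
\]
with $\sup_{x,t}\E|Y_x(t)|=o(1)$.

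\emph{Step 3: comparison.} The function $\psi u$ satisfies the same equation with $Y=0$ and with $\int_0^tQ_{t-s}\mathcal Du(s)\,ds$ as the last integral. Let $W(t)=\psi|v(t)-u(t)|$. The function $f$ is $4$-Lipschitz on $[-1,1]$. By \eqref{eq:comm}, there is $C_1$ depending only on $t_0$ such that
\[
W(t)\le\frac{C_1}\ell+|Y(t)|+\frac4N\int_0^tQ_{t-s}W(s)\,ds .
\]
This also holds for $t<\lambda\tau$ if we set $Y(t)=2$ there. Iterating the inequality gives
\[
W(t)\le\frac{C_1e^{8t_0}}\ell+|Y(t)|+\frac{4e^{8t_0}}N\int_0^tQ_{t-s}|Y(s)|\,ds .
\]
Choose $\ell\ge4$ so that the first term is at most $\eta/8$. At $t=t_*$ the other two terms have expectation $o(1)$, because $\lambda\tau/N\to0$.

We have $\psi=1$ on $B_{\pm1}$. By \eqref{eq:kpp} and Markov's inequality, the average of $v(t_*)$ over each of these blocks is within $\eta/3$ of $-\gamma$ with probability $1-o(1)$. Block averages of $v$ and of $\sigma$ differ by $O(\sqrt{\tau/N})$. Hence both blocks are settled with probability $1-o(1)$.
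\end{proofOf}

\begin{proofOf}{Lemma \ref{lem:prod}}
Write a configuration as $(\zeta,\omega)$, where $\zeta$ is its part in $\Lambda$, and let $\zeta^x$ be $\zeta$ flipped at $x$. Let $V(t_*,\zeta)$ be the indicator that $B_{-1}$ and $B_1$ are not both settled. For $s\le t_*$, define $V$ by the finite system of Lipschitz differential equations
\[
-\partial_sV(s,\zeta)=\max_\omega\sum_{x\in\Lambda}r_x(\zeta,\omega)\big(V(s,\zeta^x)-V(s,\zeta)\big).
\]
Only finitely many coordinates of $\omega$ matter. A measurable choice of maximizer defines a local version, and $V$ solves its backward equation. Hence $0\le V\le1$. By Proposition~\ref{prop:block}, $V(0,\zeta)\le\vartheta$ whenever $B_0$ is live.

Let $V_i$ be the translate of $V$ to the box $\Lambda+(ia,0)$. By construction, $(\partial_s+\cL)V_i\le0$ at every configuration of $\Z^2$. The $n$ boxes are disjoint, so the product rule applies and $\prod_iV_i(s,\sigma(s))$ is a supermartingale. If all $n$ blocks are initially live, the probability that all fail is the final expectation of this product, which is at most $\vartheta^n$. Otherwise that probability is zero.
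\end{proofOf}

\begin{proofOf}{Theorem \ref{thm:main}}
(i) Use a random start. Any $t\ge t_0N$ can be written as $t=kt_*$, with $k\ge1$ an integer and $t_*\in[t_0N,2t_0N]$. Consider the nodes $(i,j)$ with $j\ge0$ and $i+j$ even, with arrows from $(i,j)$ to $(i\pm1,j+1)$. Call $(i,j)$ \emph{closed} if block $i$ fails during $[jt_*,(j+1)t_*]$, or if $j=0$ and $B_i$ is not live at time $0$. Other nodes are \emph{open}. Suppose a path from level $0$ to $(i,k)$ has all its nodes before the last open. Then $B_i$ is settled at time $t$.

The blocks are initially live independently, each with probability $1-o(1)$. Enlarge $\vartheta$ so that this probability is at least $1-\vartheta$. Among any $n$ nodes, at least $n/(4\ell+1)$ have first coordinates in one residue class modulo $4\ell+1$. Apply Lemma~\ref{lem:prod} and the Markov property to these nodes level by level, summing at level $0$ over the choice of which blocks are live. This gives
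\[
\Pb(\text{$n$ given nodes are all closed})\le\bar\vartheta^{\,n},\qquad\bar\vartheta=(2\vartheta)^{1/(4\ell+1)}=o(1).
\]

Take $n$ consecutive nodes at level $k$ as targets, and suppose that none of their blocks is settled at time $t$. Let $\mathcal W$ consist of the targets, the triangle of nodes above them having them as its base, and the open nodes below level $k$ from which a path of open nodes leads into a target. Then $\mathcal W$ contains no node of level $0$.

Draw the $\ell^1$ ball of radius $1$ around each node of $\mathcal W$. These diamonds form a finite region connected through their sides. Its outer boundary is a closed curve with $L\ge4n$ sides that passes through the top corner of the triangle. There are at most $3^L$ such curves. Since the curve is closed, half of its sides face downward. Across each of these lies a predecessor of a node of $\mathcal W$ that is not in $\mathcal W$, and is therefore closed. One node accounts for at most two such sides. So the curve determines at least $L/4$ closed nodes. Using translation invariance, for small $\eps$ we obtain
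\begin{equation}\label{eq:perc}
\Pb(\text{none of }B_0,B_2,\dots,B_{2n-2}\text{ is settled at time }t)\le\sum_{L\ge4n}3^L\bar\vartheta^{L/4}\le(\eta/4)^n
\end{equation}
for all $n\ge1$ and all $t\ge t_0N$.

The case $n=1$ gives $|\E\sigma_0(t)+\gamma|\le\eta$, which proves the statement about a random start. Let $\nu$ be a weak limit point of the time averages of the law of $\sigma(t)$. It is translation invariant, and it is stationary because the process is Feller. It inherits \eqref{eq:perc} and the bound on the mean. A constant configuration has no settled block, so letting $n\to\infty$ shows that $\nu$ gives no mass to the two constant configurations. Under a translation-invariant law, a type that is present is almost surely present infinitely often. Hence $\nu$ is a coexistence law.

(ii) Apply Proposition~\ref{prop:ext} to a translation-invariant stationary law. It gives $\E q_0=0$, so the law is supported on constant configurations.

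From a random start, the expected number of flips at a site is at most $\int_0^\infty\E q_0(t)\,dt<\infty$. So every site almost surely reaches a final value. Finiteness of the same integral forces neighboring final values to agree. The process is a translation-equivariant function of independent, identically distributed initial strategies and revision clocks. Hence the event that the common final value is $1$ has probability $0$ or $1$. Proposition~\ref{prop:ext} gives $\lim_t\E\sigma_0(t)\le1-\eta$, so that probability is $0$.
\end{proofOf}

\section{Positivity of $\kappa$}\label{app:sign}

This appendix uses only \eqref{eq:cmp}, and none of the results on the dynamics.

\begin{proofOf}{Lemma \ref{lem:rearr}}
The two coordinates of a continuous-time simple random walk are independent. Run six independent walks on $\Z$ at rate $\frac12$: three horizontal coordinates $\alpha_1,\alpha_2,\alpha_3$ and three vertical coordinates $\beta_1,\beta_2,\beta_3$. For each permutation $w$, the triple $s^w=((\alpha_i,\beta_{w(i)}))_{i\le3}$ then performs three independent planar walks. If $\rho\le t$ is a stopping time and $s^w$ has no collision strictly before $\rho$, the strong Markov property gives
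\begin{equation}\label{eq:stop}
h_t(s^w(0))=\E\,h_{t-\rho}(s^w(\rho)).
\end{equation}

\emph{Step 1.} Let $w,w',w''$ be the three even permutations, in any order. We claim that
\begin{equation}\label{eq:tri}
h_t(s^w)\le h_t(s^{w'})+h_t(s^{w''}).
\end{equation}
Stop at the first collision in any of the three triples, or at $t$ if there is none. By \eqref{eq:stop}, it suffices to check the inequality at that time. If there is no collision, it reads $1\le2$. If $s^w$ collides, its left side is zero.

Suppose instead that $s^{w'}$ collides; the case of $s^{w''}$ is symmetric. Then $\alpha_i=\alpha_j$ and $\beta_{w'(i)}=\beta_{w'(j)}$ for some $i\ne j$. Let $l$ be the third index. Both $w(l)$ and $w''(l)$ differ from $w'(l)$. Hence $s^w$ and $s^{w''}$ both consist of the points
\[
(\alpha_l,\beta_{w'(i)}),\qquad(\alpha_i,\beta_{w'(i)}),\qquad(\alpha_i,\beta_{w'(l)}),
\]
and the inequality holds with equality.

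\emph{Step 2.} Label the coordinates of $s$ so that $\alpha$ and $\beta$ are nondecreasing. Then $s^+$ corresponds to the identity and $s^-$ to the reversal. Suppose that two horizontal coordinates are equal. There is then $l\in\{1,3\}$ such that $s^w$, as an unordered triple, depends only on $w(l)$. The even permutations realize all three values of $w(l)$. The identity and the reversal realize two different values. So either $s$ is one of $s^\pm$, or the lemma is an instance of \eqref{eq:tri}. Equal vertical coordinates are treated symmetrically.

\emph{Step 3.} In general, stop when two horizontal or two vertical coordinates first coincide, or at $t$. Before then there are no collisions, and the orders of the coordinates are preserved. So the identity and the reversal still give the two rearrangements. At the stopping time, the inequality follows from Step 2 or reads $1\le2$. Now apply \eqref{eq:stop}. The statement for $h$ follows from \eqref{eq:cmp}.
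\end{proofOf}

\begin{proofOf}{Proposition \ref{prop:sign}}
A triple $s$ of distinct points has twelve neighbors $s'$, each obtained by moving one point by one step. Conditioning on the first jump,
\[
h_t(s)=e^{-3t}+\int_0^t3e^{-3t'}\,\tfrac1{12}\sum_{s'}h_{t-t'}(s')\,dt' .
\]
Multiply by $(\log t)^3$ and split the integral at $t/2$. Dominated convergence and \eqref{eq:cmp} give
\begin{equation}\label{eq:harm}
12\,h(s)=\sum_{s'}h(s'),
\end{equation}
where triples with a repeated point contribute zero.

Describe a triple by its three squared Euclidean side lengths. For the shapes in Tables~\ref{tab:in} and~\ref{tab:out}, these determine the triple up to symmetries of the lattice. Write $h^{(j)}$ for the value of $h$ on shape $j$. Then $8\kappa=4h^{(1)}+2h^{(2)}-3h^{(3)}$.

Table~\ref{tab:in} lists the neighbors of shapes $1$ to $15$, omitting collisions. A superscript is a multiplicity. Let $n_{ij}$ be the multiplicity of shape $j$ in row $i$, so that \eqref{eq:harm} reads $12h^{(i)}=\sum_jn_{ij}h^{(j)}$.

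\begin{table}[ht]\centering
\caption{Mean-value relations, multipliers and resulting coefficients}\label{tab:in}
\begin{tabular}{rllrr}\toprule
$i$&shape&neighbors&$\mu_i$&$d_i$\\\midrule
1&$(1,1,2)$&$1^2,3^2,4^2,5^2$&$3876$&2\\
2&$(1,1,4)$&$3^2,4^4,8^2$&$1667$&2\\
3&$(2,2,4)$&$1^2,2,4^2,5^2,6^2,10,12^2$&$-1477$&8\\
4&$(1,2,5)$&$1,2,3,4,5,6,7,9,11,13$&$1155$&13\\
5&$(1,4,5)$&$1,3,4,5,9,10,12,13,14,15$&$561$&6\\
6&$(2,5,5)$&$3^2,4^2,9^2,10^2,16^2,17^2$&$-153$&8\\
7&$(2,2,8)$&$4^4,9^4,22^4$&$109$&8\\
8&$(1,4,9)$&$2,8,11^2,12^2,13^2,29,30$&$328$&9\\
9&$(1,5,8)$&$4,5,6,7,14,17,22,23,24,25$&$161$&2\\
10&$(4,5,5)$&$3,5^2,6^2,14^2,16^2,18^2,19$&$-95$&6\\
11&$(1,5,10)$&$4,8,12,13^2,17,22,24,26,28$&$178$&2\\
12&$(2,5,9)$&$3,5,8,11,12,13,15,16,17,18,20,21$&$-117$&10\\
13&$(2,4,10)$&$4,5,8,11^2,12,15,16,22,23,26,27$&$222$&7\\
14&$(4,4,8)$&$5^2,9^2,10^2,18^2,23^2,31^2$&$44$&4\\
15&$(1,9,10)$&$5,12,13,15,19,21,25,27,31,32$&$60$&6\\\bottomrule
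\end{tabular}
\end{table}

\begin{table}[ht]\centering
\caption{Coefficients of the remaining shapes}\label{tab:out}
\begin{tabular}{rlr@{\qquad}rlr@{\qquad}rlr}\toprule
$j$&shape&$d_j$&$j$&shape&$d_j$&$j$&shape&$d_j$\\\midrule
16&$(5,5,10)$&$-391$&22&$(2,5,13)$&997&28&$(1,10,17)$&178\\
17&$(2,8,10)$&$-84$&23&$(4,5,13)$&471&29&$(4,4,16)$&328\\
18&$(5,8,9)$&$-219$&24&$(1,8,13)$&339&30&$(1,9,16)$&328\\
19&$(4,10,10)$&$-35$&25&$(1,10,13)$&221&31&$(4,9,13)$&148\\
20&$(5,5,16)$&$-117$&26&$(4,5,17)$&400&32&$(1,16,17)$&60\\
21&$(2,10,16)$&$-57$&27&$(2,9,17)$&282&&&\\\bottomrule
\end{tabular}
\end{table}

Adding these relations with the multipliers $\mu_i$ gives
\begin{align}
80000\,\kappa&=40000\,h^{(1)}+20000\,h^{(2)}-30000\,h^{(3)}+\sum_{i=1}^{15}\mu_i\Big(\sum_jn_{ij}h^{(j)}-12h^{(i)}\Big)\notag\\
&=\sum_{j=1}^{32}d_j\,h^{(j)},\label{eq:cert}
\end{align}
with the coefficients $d_j$ shown in the two tables. For example,
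\[
d_2=20000-12\cdot1667-1477+1155+328=2 .
\]

Only shapes $16$ to $21$ have negative coefficients. We represent each by the origin and two further points, and apply Lemma~\ref{lem:rearr}:
\[
\begin{array}{ll@{\qquad}ll}
(2,1),(3,-1):&h^{(16)}\le2h^{(22)},&(1,1),(2,-2):&h^{(17)}\le2h^{(22)},\\
(3,0),(1,2):&h^{(18)}\le h^{(23)}+h^{(24)},&(2,0),(1,3):&h^{(19)}\le2h^{(25)},\\
(4,0),(2,1):&h^{(20)}\le2h^{(26)},&(4,0),(1,1):&h^{(21)}\le h^{(27)}+h^{(28)}.
\end{array}
\]
After these bounds are inserted in \eqref{eq:cert}, the coefficients of shapes $22$ to $28$ become
\[
47,\quad252,\quad120,\quad151,\quad166,\quad225,\quad121 .
\]
No negative term remains. Hence $80000\,\kappa\ge2h^{(1)}$, which is positive by \eqref{eq:cmp}.
\end{proofOf}

\end{document}
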